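\documentclass{amsart}

\title{Maximal Models with Few Failures of Amalgamation and Joint Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{obs}[Thm]{Observation}
\newtheorem{question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\lom}{\ensuremath{L_{\omega_1,\omega}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\NJ}{\mathrm{NJ}}
\newcommand{\NA}{\mathrm{NA}}

\begin{document}

\begin{abstract}
Baldwin, Koerwien and Souldatos found $\lom$-sentences with arbitrarily large
models and with maximal models in prescribed successor cardinals. Their examples
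fail amalgamation (AP) in every cardinal and fail joint embedding (JEP) from some
point on. We confine both failures and show:

\textbf{Main Theorem} (cf. Theorem~\ref{main} and Corollary~\ref{exact}): Let
$\Lambda$ be a countable set of characterizable cardinals and let
$\Lambda^+=\{\lambda^+:\lambda\in\Lambda\}$. There is an $\lom$-sentence whose
models form a pure Abstract Elementary Class with arbitrarily large models such
that
\begin{enumerate}
\item there are $2^{\lambda^+}$ maximal models in $\lambda^+$ for each
$\lambda\in\Lambda$, and there are no others;
\item JEP holds in every cardinal outside $\Lambda^+$; and
\item if the members of $\Lambda$ are sharp (Definition~\ref{sharpdef}), as are
all $\aleph_\alpha$ and $\beth_\alpha$ with $\alpha<\omega_1$, then AP holds in
every cardinal outside $\Lambda\cup\Lambda^+$.
\end{enumerate}

No class satisfying (1) has both JEP and AP in any cardinal of
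$\Lambda\cup\Lambda^+$, and sharpness is necessary for the conclusions of (2) and
(3) to hold together. We extend the theorem to sets of cardinals cofinal in the
first measurable. For $\Lambda$ below $\aleph_\omega$ we make AP fail on $\Lambda$
alone.
\end{abstract}

\maketitle

We ask how much amalgamation and joint embedding a sentence of $\lom$ can keep if
it has both maximal models and arbitrarily large models. Our starting point is
the main theorem of \cite{BKS}. Its input is a countable increasing sequence
$(\lambda_i)$ of cardinals, characterized by sentences that have JEP below
$\lambda_0$. Its output is a sentence with arbitrarily large models,
$2^{\lambda_i^+}$ maximal models in each $\lambda_i^+$, and no other maximal
models. That sentence has JEP below $\lambda_0$, fails JEP in all larger
cardinals, and fails AP everywhere.

Some failure is unavoidable. Two maximal models in $\lambda^+$ refute
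JEP$(\lambda^+)$, and then one of JEP$(\lambda)$ and AP$(\lambda)$ must fail too
(Lemma~\ref{constraints}). We show that no further cardinal need be affected when
the $\lambda_i$ are sharp. This covers both families of examples in \cite{BKS},
the $\aleph_n$ and the $\beth_\alpha$. For arbitrary characterizable cardinals we
still obtain JEP everywhere except in the $\lambda_i^+$, and AP above all the
$\lambda_i^+$. We need no joint embedding hypothesis on the input.

Section~\ref{prelim} fixes the definitions and records the constraints that tie
the three spectra together. Section~\ref{anchors} contains the construction,
which enlarges a given class by one with full amalgamation and joint embedding.
The applications are in Section~\ref{many}. We first describe the earlier work.

Much has been learned about where maximal models occur. Baldwin and Souldatos
\cite{BSo} gave complete sentences with maximal models in several cardinals but
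without arbitrarily large models. Baldwin and Shelah \cite{BSh1,BSh2} gave a
complete sentence with maximal models cofinally in the first measurable. Sinapova
and Souldatos \cite{SS} used Kurepa trees to get, consistently, maximal models in
uncountably many cardinals. Their class has AP in all uncountable cardinals, but
it is bounded and has JEP nowhere. Boney and Souldatos \cite{BoS} found a class
in which JEP both holds and fails cofinally below the first measurable. It fails
AP in all large cardinals, and they left open whether AP can alternate in the
same way. Corollary~\ref{measurable} gives a class in which both properties do.

Classes that amalgamate on an initial segment of the cardinals were built by
Baldwin, Kolesnikov and Shelah \cite{BKSh} and by Kolesnikov and Lambie-Hanson
\cite{KLH}. There the first failure is located only within an interval. Baldwin,
Koerwien and Laskowski \cite{BKL} located it exactly: for each $k\ge1$ they have
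a class with AP below $\aleph_{k-1}$ but not in $\aleph_{k-1}$, in which every
model of size $\aleph_k$ is maximal. These classes have no larger models. We use
a variant of them in Section~\ref{finite}.

The results here control the three spectra simultaneously, in classes with
arbitrarily large models. They have two limitations. Our sentences, like those of
\cite{BKS}, are not complete. Also, we can keep AP in $\lambda^+$ itself, where
JEP has to fail, only for $\lambda<\aleph_\omega$.

\section{Three spectra and their constraints}\label{prelim}

In this section we describe the classes we work with and the obstructions that
any example must respect. We then introduce tests, which are the parameters of
our construction.

\begin{Def}
A sentence in a countable relational vocabulary is \emph{inductive} if it is a
countable conjunction of sentences
$\forall\bar x\bigvee_{n<\omega}\exists\bar y_n\,\vartheta_n$, where the
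$\vartheta_n$ are quantifier-free $\lom$-formulas. It is \emph{universal} if no
existential quantifiers occur. An \emph{inductive class} is the class of models
of an inductive sentence, ordered by substructure.
\end{Def}

An inductive class is an Abstract Elementary Class (AEC) with L\"owenheim--Skolem
number $\aleph_0$. Naming the formulas of a countable fragment turns the models
of any $\lom$-sentence, under elementary substructure for that fragment, into an
inductive class. Only infinite models matter below, and the classes used as input
to a construction are assumed to have no finite members.

We often describe a class using sorts and functions. Sorts are unary predicates,
and a function returns its first argument outside its intended domain. We then
pass to the relational vocabulary that has a symbol for every atomic formula.
Thus a relational embedding of a subset extends to an embedding of the
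substructure which that subset generates.

\begin{Def}
Let $\K$ be an AEC and $\K_\theta$ its members of size $\theta$.
JEP$(\theta)$ says that any two members of $\K_\theta$ embed in a common member
of $\K$. A model $A\in\K_\theta$ is an \emph{amalgamation base} if any two
extensions of $A$ in $\K_\theta$ embed in a common member of $\K$ by maps that
agree on $A$. AP$(\theta)$ says that all members of $\K_\theta$ are amalgamation
bases. For infinite $\theta$ we write
\begin{itemize}
\item $\theta\in\MM(\K)$ if some member of $\K_\theta$ is \emph{maximal}, that
is, has no proper extension in $\K$;
\item $\theta\in\NJ(\K)$ if JEP$(\theta)$ fails;
\item $\theta\in\NA(\K)$ if AP$(\theta)$ fails.
\end{itemize}
Models are always counted up to isomorphism.
\end{Def}

The following facts are standard; compare \cite[Section 1]{BKS}.

\begin{Lem}\label{constraints}
Let $\K$ be an AEC and $\theta\ge LS(\K)$.
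\begin{enumerate}
\item If $\K_\theta$ contains two maximal models, then JEP$(\theta)$ fails.
\item JEP$(\theta)$ and AP$(\theta)$ together imply JEP$(\theta^+)$.
\item If $\theta\notin\MM(\K)$, then JEP$(\theta^+)$ implies JEP$(\theta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) is clear. For (2), write $M,N\in\K_{\theta^+}$ as unions of continuous chains
$(M_i)$, $(N_i)$ in $\K_\theta$. Build a continuous chain $(P_i)$ in $\K_\theta$
with increasing embeddings of $M_i$ and $N_i$ into $P_i$. Start with
JEP$(\theta)$. At a successor step amalgamate $P_i$ with $M_{i+1}$ over $M_i$,
and then amalgamate the result with $N_{i+1}$ over $N_i$. For (3), note that
every member of $\K_\theta$ extends to a member of $\K_{\theta^+}$.
\end{proof}

A class is \emph{pure} in the sense of \cite{BKS} if it is not the union of two
proper subclasses, each defined by requiring certain symbols to be empty.

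\begin{obs}\label{pure}
An inductive class with JEP$(\aleph_0)$ is pure. Indeed, given two such proper
subclasses, choose a countable model outside each of them. A joint extension of
these two models lies in neither subclass.
\end{obs}

\begin{Def}\label{sharpdef}
An infinite cardinal $\lambda$ is \emph{characterizable} if some $\lom$-sentence
has a model of size $\lambda$ and no larger model. It is \emph{sharp} if it is
the least element of $\MM(\K)$ for some inductive class $\K$.
\end{Def}

It is classical that the characterizable cardinals include $\aleph_0$ and are
closed under successors, powers $2^\kappa$ and countable suprema. An inductive
class characterizing $\lambda$ has a maximal model of size $\lambda$, since it
has no strictly increasing chain of length $\lambda^+$. It may also have smaller
maximal models; a hypothesis excluding these appears in \cite{BSo}. The cardinal
$\aleph_0$ is sharp, as witnessed by a countable structure in which every element
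is named.

\begin{Def}
Let $\tau_0$ be a countable relational vocabulary. A \emph{test} is an
$\lom$-sentence $\varphi$ in a countable vocabulary containing $\tau_0$ and a
unary predicate $U$. A $\tau_0$-structure \emph{passes} the test if it is empty
or embeds in the $\tau_0$-structure induced on $U^N$, for some
$N\models\varphi$. It is \emph{small} if it is the union of finitely many
substructures that pass.
\end{Def}

Subsets of a $\tau_0$-structure are regarded as $\tau_0$-structures. The small
subsets form an ideal. The next lemma, an instance of Herbrand's construction,
shows that smallness can be certified without adding elements.

\begin{Lem}\label{herbrand}
For every test there are a countable relational vocabulary $\sigma$ and universal
$(\tau_0\cup\sigma)$-sentences $\chi_0$ and $\chi$ such that a nonempty
$\tau_0$-structure $Z$ passes iff it expands to a model of $\chi_0$, and is small
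iff it expands to a model of $\chi$.
\end{Lem}

\begin{proof}
Name the subformulas of $\varphi$ and add Skolem functions, using dummy arguments
to avoid symbols of arity $0$. The models of $\varphi$ are then the reducts of
the models of a countable set $\Phi$ of sentences $\forall\bar x\,\vartheta$ with
$\vartheta$ quantifier-free. Include the equality axioms in $\Phi$.

For each atomic formula $\alpha$ of the new vocabulary in which
$x_1,\dots,x_n$ occur once each, in this order, and no other variable occurs,
take an $n$-ary symbol $R_\alpha$. To interpret these symbols on $Z$ is to assign
truth values to all atomic formulas with parameters from $Z$. Let $\chi_0$ say
three things about this assignment. Every instance of $\Phi$ obtained by
substituting terms over $Z$ is true. Equalities and $\tau_0$-relations between
elements of $Z$ get their actual values. Finally, $U(z)$ is true for all
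$z\in Z$. These are countably many universal conditions. An embedding of $Z$ into
$U^N$ yields such an assignment. Conversely, given the assignment, the terms over
$Z$ modulo equality form a model $N$ of $\Phi$, and $Z$ embeds in $U^N$.

For $\chi$, add unary predicates $P_{n,i}$ for $i<n<\omega$. Say that they
partition the universe, that all elements have the same first index $n$, and that
each nonempty $P_{n,i}$ satisfies $\chi_0$.
\end{proof}

Since $\chi$ is universal and relational, it holds in a structure iff it holds in
every finite substructure.

\section{Anchors}\label{anchors}

Throughout this section we fix an inductive class $\HH$ in a vocabulary $\tau_0$
and a test, with $\sigma$ and $\chi$ as in Lemma~\ref{herbrand}. We enlarge $\HH$
by structures carrying a tree of new elements, called anchors. These structures
can always be amalgamated over a base that contains an anchor. So all failures of
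AP and JEP will be caused by members of $\HH$, and the test decides which members
cause them.

\begin{Def}
A model $B\in\HH$ is \emph{anchorable} if one can assign a small set
$D(b)\subseteq B$ to each $b\in B$ so that, for all distinct $a,b\in B$, either
$a\in D(b)$ or $b\in D(a)$.
\end{Def}

A small model is anchorable: take $D(b)=B$. Our only way of showing that a model
is not anchorable is the following counting argument, which goes back to
Sierpi\'nski.

\begin{Lem}\label{count}
Let $Y^*\subseteq Y\subseteq B\in\HH$ with $|Y^*|\le\lambda<|Y|$, where $\lambda$
is infinite. Suppose that $Y^*$ is not small and that every small subset of $Y$
has size at most $\lambda$. Then $B$ is not anchorable.
\end{Lem}

\begin{proof}
Given an assignment $D$, choose $b\in Y$ outside
$Y^*\cup\bigcup_{y\in Y^*}D(y)$. Then $Y^*\subseteq D(b)$, so $D(b)$ is not
small.
\end{proof}

\begin{Def}\label{Kdef}
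The structures of the class $\K$ have two sorts, $P$ (\emph{points}) and $T$
(\emph{anchors}). They carry the following data.
\begin{itemize}
\item On $P$: the relations of $\tau_0$, and a graph $\sim$. A \emph{clique} is a
set of pairwise $\sim$-related points.
\item On $T$: a graph $E$, and a subset whose members are called \emph{red}.
\item For each $t\in T$: a set $\Delta_t\subseteq P$ and an interpretation
$\sigma_t$ of $\sigma$ on $P$. These are given by relations with $t$ as an extra
argument.
\item A function $h\colon T\times P\to T$, given by its graph.
\end{itemize}
The axioms are as follows.
\begin{enumerate}[(a)]
\item If $T=\emptyset$, then $P$ is a clique and its $\tau_0$-structure is in
$\HH$. Otherwise $(T,E)$ is a tree, that is, a connected graph without cycles.
\item For each $t\in T$, every nonempty finite clique contained in $\Delta_t$
satisfies $\chi$ under $\sigma_t$.
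\item If $s\mathrel{E}t$ and $a\in P\setminus(\Delta_s\cup\Delta_t)$, then
$h(s,a)=h(t,a)$.
\item If $t\in T$ and $a\sim b$, then $a\in D_t(b)$ or $b\in D_t(a)$.
\end{enumerate}
Here $\Delta[s,t]$ is the union of the sets $\Delta_u$ for $u$ on the path from
$s$ to $t$, endpoints included, and $D_t(a)=\Delta[t,h(t,a)]$.
\end{Def}

These axioms are inductive, since each reference to a path is a disjunction, over
its length, of existential formulas. We identify the models with $T=\emptyset$
with the members of $\HH$, and call the others \emph{anchored}. The points of an
anchored model need not form a member of $\HH$. The sets $\Delta_t$ resemble the
bags of a tree decomposition of the graph $\sim$, with (c) and (d) in place of
the usual conditions.

We use two consequences of the axioms repeatedly. By (c),
\begin{equation}\label{agree}
a\notin\Delta[s,t]\quad\text{implies}\quad h(s,a)=h(t,a).
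\end{equation}
Next suppose $B\in\HH$ and $B\subseteq N\in\K$. Then $B$ is a clique, so by (b)
each nonempty $B\cap\Delta_u$ satisfies $\chi$ under $\sigma_u$. Paths are
finite, so
\begin{equation}\label{pathsmall}
B\cap\Delta[s,t]\text{ is small for all anchors $s,t$ of $N$.}
\end{equation}

\begin{Lem}\label{anchor}
A model $B\in\HH$ has an anchored extension iff it is anchorable. In that case it
has one of size $|B|$ in which all anchors are red, and one of size $|B|$ in
which none is.
\end{Lem}

\begin{proof}
If $t$ is an anchor of an extension of $B$, put $D(b)=B\cap D_t(b)$. This works
by \eqref{pathsmall} and (d). Conversely, given $D$, take a star with a center
$t_*$ and a leaf $t_b$ for each $b\in B$. Put $\Delta_{t_*}=\emptyset$ and
$\Delta_{t_b}=D(b)$, and let $\sigma_{t_b}$ witness that $D(b)$ is small. Put
$h(t,b)=t_b$ for all $t$. Then (c) is trivial, and (d) holds because
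$D_t(b)\supseteq D(b)$. The colors can be chosen freely.
\end{proof}

The next lemma is the heart of the construction.

\begin{Lem}\label{amalg}
Let $M_1,M_2$ be anchored models whose intersection $A$ is a substructure of
both. Suppose that $A$ is an anchored model, a small member of $\HH$, or empty.
Then $M_1$ and $M_2$ have a common anchored extension.
\end{Lem}

\begin{proof}
Write $P_i,T_i$ for the sorts of $M_i$, and $P_0,T_0$ for those of $A$.

Case 1. $A$ is anchored. Let $N$ have universe $M_1\cup M_2$, and let every
relation other than $h$ be the union of its interpretations in $M_1$ and $M_2$.
Since $T_0$ is a nonempty subtree of both $T_1$ and $T_2$, the union
$T_1\cup T_2$ is a tree. Let $p(t)$ be the element of $T_0$ nearest to $t$. Keep
the old values of $h$ and put
\[
h(t,a)=h^{M_2}(p(t),a)\qquad\text{for }t\in T_1\setminus T_0,\
a\in P_2\setminus P_0,
\]
and symmetrically with $1$ and $2$ exchanged. Then $M_1$ and $M_2$ are
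substructures of $N$, and (a) holds.

For (b), note that no point of $P_1\setminus P_0$ is $\sim$-related to a point of
$P_2\setminus P_0$. So every clique lies in $P_1$ or in $P_2$. If
$t\in T_i\setminus T_0$, then $\Delta_t\subseteq P_i$. Hence an anchor $t$ and a
clique in $\Delta_t$ always lie together in $M_1$ or in $M_2$.

For (c), let $s\mathrel{E}t$. By symmetry assume $s,t\in T_1$. If $a\in P_1$, we
are in $M_1$. Suppose $a\in P_2\setminus P_0$. If $s,t\in T_0$, we are in $M_2$.
Otherwise $p(s)=p(t)$, so $h(s,a)=h(t,a)$ by definition. Thus \eqref{agree} is
available in $N$.

For (d), let $a\sim b$, and by symmetry assume $t\in T_1$. There is nothing to
prove if $t,a,b$ lie together in $M_1$ or in $M_2$. So we may assume that
$t\in T_1\setminus T_0$, $a\in P_2$ and $b\in P_2\setminus P_0$. Let $u=p(t)$.
The path from $t$ to any element of $T_2$ passes through $u$. Since
$h(t,b)=h(u,b)\in T_2$, we get
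\[
D_t(b)=\Delta[t,u]\cup D_u(b).
\]
If $a\in\Delta[t,u]$, then $a\in D_t(b)$ and we are done. Otherwise
\eqref{agree} gives $h(t,a)=h(u,a)\in T_2$, so $D_t(a)\supseteq D_u(a)$. Now (d)
for $u,a,b$, which holds in $M_2$, gives (d) for $t,a,b$.

Case 2. $A$ is a small member of $\HH$ or is empty. Take a new anchor $t_*$, not
red, with $\Delta_{t_*}=A$, with $\sigma_{t_*}$ witnessing that $A$ is small, and
with $h(t_*,a)=t_*$ for $a\in A$. Then $A^*=A\cup\{t_*\}$ is an anchored model.
Form $M_i^*=M_i\cup\{t_*\}$ by attaching $t_*$ as a leaf to some $t_i\in T_i$ and
putting $h(t_*,a)=h(t_i,a)$ for $a\in P_i\setminus A$.

Axioms (a), (b) and (c) hold in $M_i^*$ by construction. Axiom (d) needs checking
only for $t_*$. Let $a\sim b$. If one of them, say $a$, is in $A$, then
$a\in\Delta_{t_*}\subseteq D_{t_*}(b)$. If neither is, then
$D_{t_*}(a)\supseteq D_{t_i}(a)$ and $D_{t_*}(b)\supseteq D_{t_i}(b)$, and we use
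(d) for $t_i$. So $M_i^*\in\K$, and Case 1 applies to $M_1^*$ and $M_2^*$ over
$A^*$.
\end{proof}

We can now read off all three spectra of $\K$ from $\HH$ and the test.

\begin{Thm}\label{spectra}
The class $\K$ has anchored models in every infinite cardinal $\theta$, and the
following hold.
\begin{enumerate}
\item The maximal models of $\K$ are exactly the maximal members of $\HH$ that
are not anchorable.
\item Any two models that are anchored or anchorable can be jointly embedded.
JEP$(\theta)$ holds in $\K$ iff all members of $\HH_\theta$ are anchorable.
\item Every anchored model is an amalgamation base.
\item An anchorable $B\in\HH_\theta$ is an amalgamation base in $\K$ iff $B$ is
small and all its extensions in $\HH_\theta$ are anchorable.
\item If $B\in\HH_\theta$ is not anchorable, then it is an amalgamation base in
$\K$ iff it is one in $\HH$.
\end{enumerate}
In particular, AP$(\theta)$ holds in $\K$ if all members of $\HH_\theta$ are
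small.
\end{Thm}

\begin{proof}
A tree of size $\theta$ with no points is an anchored model. By
Lemmas~\ref{anchor} and~\ref{amalg}, any two anchored or anchorable models have
disjoint copies in a common model. In particular none of them is maximal. A
member of $\HH$ that is not anchorable has the same extensions in $\K$ as in
$\HH$, so it cannot be jointly embedded with an anchored model. This proves (1),
(2) and (5). Part (3) is Case 1 of Lemma~\ref{amalg}.

For (4), suppose $B$ is small and its extensions in $\HH_\theta$ are anchorable.
Any two extensions of $B$ in $\K_\theta$ extend further to anchored models, and
Lemma~\ref{amalg} amalgamates these.

Conversely, suppose $B$ is an amalgamation base. Each extension of $B$ in
$\HH_\theta$ amalgamates with an anchored extension of $B$, so it is anchorable.
Now amalgamate the two extensions $M_1,M_2$ of Lemma~\ref{anchor}, where all
anchors of $M_1$ are red and no anchor of $M_2$ is. In the amalgam let $s$ be an
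anchor coming from $M_1$ and $t$ one coming from $M_2$. For every $a\in B$ the
anchor $h(s,a)$ is red and $h(t,a)$ is not. So $B\subseteq\Delta[s,t]$ by
\eqref{agree}, and $B$ is small by \eqref{pathsmall}.
\end{proof}

Finally we combine countably many inputs.

\begin{Lem}\label{sum}
Let $\K^i$, for $i$ in a countable set, be obtained as above from classes $\HH^i$
and tests $\varphi_i$. There is an inductive class $\K$ with arbitrarily large
models whose maximal models are the disjoint union of those of the $\K^i$, and
such that $\NJ(\K)=\bigcup_i\NJ(\K^i)$ and $\NA(\K)=\bigcup_i\NA(\K^i)$.
\end{Lem}

\begin{proof}
Make the vocabularies disjoint, apart from $U$, and add unary predicates $C_i$.
Let $\HH$ consist of the members of the classes $\HH^i$, where in a member of
$\HH^i$ the predicate $C_i$ holds everywhere and the symbols belonging to other
indices are empty. This class is inductive. Let the test say that for some $i$
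the sentence $\varphi_i$ holds, $C_i$ holds everywhere, and the symbols belonging
to other indices are empty. A member of $\HH^i$ has the same small subsets and
the same extensions in $\HH$ as it had before. Now apply Theorem~\ref{spectra}.
\end{proof}

\section{Prescribing the three spectra}\label{many}
\numberwithin{Thm}{subsection}

In each application we choose $\HH$ and the test so that the models below a given
cardinal are small, while some larger model is not anchorable.

\subsection{Characterizable Cardinals}\label{char}

Recall that $\aleph_0$ is sharp, so the cardinals $\nu_\lambda$ in the next
theorem can always be chosen.

\begin{Thm}\label{main}
Let $\Lambda$ be a countable set of characterizable cardinals. For each
$\lambda\in\Lambda$ let $\nu_\lambda\le\lambda$ be sharp. There is a pure
inductive class $\K$ with arbitrarily large models such that
\begin{enumerate}
\item $\MM(\K)=\Lambda^+$, and there are $2^{\lambda^+}$ maximal models in
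$\lambda^+$ for each $\lambda\in\Lambda$;
\item $\NJ(\K)=\Lambda^+$; and
\item $\NA(\K)=\bigcup_{\lambda\in\Lambda}[\nu_\lambda,\lambda^+]$.
\end{enumerate}
\end{Thm}

\begin{proof}
Purity follows from (2) and Observation~\ref{pure}. By Lemma~\ref{sum} it is
enough to treat a single $\lambda$, with $\nu=\nu_\lambda$. Fix an inductive
sentence $\phi$ characterizing $\lambda$, and an inductive sentence $\psi$ whose
smallest maximal models have size $\nu$.

\medskip
\textbf{Step I.} The class $\HH$. Its members have four sorts $W,X,Y,O$ and
satisfy the following.
\begin{enumerate}[(i)]
\item $W\models\phi$ and $X\models\psi$, and there is a function from $W$ onto
$X$.
\item $Y$ is linearly ordered by $<$. There is a function
$e\colon Y\times W\to Y$ such that each $e(y,\cdot)$ has range $\{y':y'\le y\}$.
\item $Y$ is partitioned into sets $Y_n$ for $1\le n<\omega$, and there are
functions $f_{n,i}\colon Y_n\to X$ for $i<n$.
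\item $O$ has at most one element, and $Q$ is an arbitrary subset of $Y\cup O$.
\end{enumerate}
Clause (ii) is the usual device for passing from a cardinal to its successor. We
have $|X|\le|W|\le\lambda$ and $|Y|\le|W|^+$, so no member of $\HH$ is larger
than $\lambda^+$. For $Z\subseteq B\in\HH$ put
\[
\pi(Z)=\{f_{n,i}(y): i<n<\omega,\ y\in Z\cap Y_n\}\subseteq X.
\]

\medskip
\textbf{Step II.} The test. It describes a member $B'$ of $\HH$ and a set
$U\subseteq B'$, together with an injection of $U$ into a model of $\phi$, a
model $X'\supseteq X^{B'}$ of $\psi$, and an element $c\in X'\setminus\pi(U)$. We
claim that for $Z\subseteq B\in\HH$,
\begin{equation}\label{passes}
Z\text{ passes}\iff |Z|\le\lambda,\text{ and either $X^B$ is not maximal or }
\pi(Z)\neq X^B.
\end{equation}
If the right side holds, take $B'=B$ and $U=Z$, and let $X'$ be a proper
extension of $X^B$ or $X^B$ itself. Conversely, suppose $j$ embeds $Z$ in $U$.
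Then $|Z|\le\lambda$. Also $j$ extends to the substructure generated by $Z$, and
the extension maps $\pi(Z)$ into $\pi(U)$. If $\pi(Z)=X^B$, it therefore embeds
$X^B$ in $X'$ and omits $c$. So $X^B$ is not maximal.

\medskip
\textbf{Step III.} Models of size at most $\lambda$. If $|B|<\nu$, then $X^B$ is
not maximal, so $B$ is small by \eqref{passes}.

If $|B|\le\lambda$, then $B$ is anchorable. To see this, well-order $X^B$ with no
last element. For $b\in Y$ let $r(b)$ be the largest element of the finite set
$\pi(\{b\})$, and for $b\notin Y$ let $r(b)$ be the least element of $X^B$. Put
$D(b)=\{a\in B:r(a)\le r(b)\}$. Then $\pi(D(b))$ is bounded by $r(b)$, so $D(b)$
passes.

\medskip
\textbf{Step IV.} Models of size $\lambda^+$. Call $B\in\HH$ \emph{standard} if
\begin{itemize}
\item $W$ is a maximal model of $\phi$ of size $\lambda$, and $X$ is a maximal
model of $\psi$ of size $\nu$;
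\item $(Y,<)$ is the ordinal $\lambda^+$; and
\item for the set $Y^*$ of the first $\nu$ elements of $Y$, and for every
$n\ge1$, each tuple in $X^n$ equals $(f_{n,i}(y))_{i<n}$ for some
$y\in Y^*\cap Y_n$.
\end{itemize}
Standard models exist, with $O$ empty or not and with any $Q$.

In a standard model $Y^*$ is not small. For suppose
$Y^*=Z_0\cup\dots\cup Z_{n-1}$, where each $Z_i$ passes. Choose
$x_i\in X\setminus\pi(Z_i)$, and choose $y\in Y^*\cap Y_n$ with $f_{n,i}(y)=x_i$
for all $i<n$. Then $y$ lies in no $Z_i$, a contradiction. Small sets have size
at most $\lambda$, so by Lemma~\ref{count} standard models are not anchorable.

A standard model with $O\ne\emptyset$ is maximal in $\HH$. In an extension, $W$,
$X$ and $O$ cannot grow. A new element of $Y$ cannot lie below an old element
$y$, since the values of $e(y,\cdot)$ on $W$ are old. Nor can it lie above all
the old elements, since $W$ does not map onto a set of size $\lambda^+$. As
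$(Y,<)$ is rigid, varying $Q\cap Y$ gives $2^{\lambda^+}$ non-isomorphic such
models.

\medskip
\textbf{Step V.} The spectra. We apply Theorem~\ref{spectra}. By Steps III and
IV, members of $\HH$ that are not anchorable occur in $\lambda^+$ and only there.
This gives (1) and (2).

If $\theta<\nu$ or $\theta>\lambda^+$, all members of $\HH_\theta$ are small, so
AP$(\theta)$ holds. If $\nu\le\theta\le\lambda$, take a submodel of size $\theta$
of a standard model, containing $Y^*$. It is anchorable but not small, so
AP$(\theta)$ fails. Finally take a standard model with $O=\emptyset$. We can add
an element to $O$ either inside $Q$ or outside $Q$, and these two extensions have
no amalgam in $\HH$. So AP$(\lambda^+)$ fails.
\end{proof}

\subsection{Sharp Cardinals}\label{sharp}

Theorem~\ref{main} is strongest when $\nu_\lambda=\lambda$. We show that this
choice is available for the familiar characterizable cardinals, and that the
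resulting pattern of spectra is impossible when it is not available.

\begin{Lem}\label{closure}
The successor of a characterizable cardinal is sharp. The sharp cardinals are
closed under countable suprema and under $\kappa\mapsto2^\kappa$. Hence
$\aleph_\alpha$ and $\beth_\alpha$ are sharp for all $\alpha<\omega_1$.
\end{Lem}

\begin{proof}
The first statement follows from Theorem~\ref{main} with $\nu_\lambda=\aleph_0$.

Let $\psi_n$ witness that $\kappa_n$ is sharp. Consider the structures made of
disjoint sorts $X_n\models\psi_n$. Such a structure is maximal iff every $X_n$
is, so the least size of a maximal one is $\sup_n\kappa_n$.

Let $\psi$ witness that $\kappa$ is sharp. Consider the structures made of a sort
$X\models\psi$, a sort $V$, and an extensional membership relation between $X$
and $V$. If $X$ is not maximal, we can extend it, putting the new elements in no
member of $V$. If a subset of $X$ is not represented in $V$, we can add it. If
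neither applies, the structure is maximal. So the least size of a maximal one is
$2^\kappa$.
\end{proof}

\begin{Cor}\label{exact}
If $\Lambda$ is a countable set of sharp characterizable cardinals, then the
class of Theorem~\ref{main} can be chosen with
\[
\MM(\K)=\NJ(\K)=\Lambda^+\qquad\text{and}\qquad\NA(\K)=\Lambda\cup\Lambda^+.
\]
This applies to every countable set of cardinals of the forms $\aleph_\alpha$ and
$\beth_\alpha$ with $\alpha<\omega_1$.
\end{Cor}

By Lemma~\ref{constraints}(1) and (2), an AEC with countable L\"owenheim--Skolem
number and two maximal models in $\lambda^+$ cannot have both JEP and AP in
$\lambda$, nor in $\lambda^+$. So in Corollary~\ref{exact} the class of cardinals
where both properties hold is as large as possible. The next theorem shows that
the hypothesis is also the right one.

\begin{Thm}\label{necessary}
For a countable set $\Lambda$ of characterizable cardinals, the following are
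equivalent.
\begin{enumerate}
\item Every member of $\Lambda$ is sharp.
\item Some inductive class $\K$ has $\NJ(\K)=\Lambda^+$ and
$\NA(\K)\subseteq\Lambda\cup\Lambda^+$.
\end{enumerate}
\end{Thm}

\begin{proof}
Corollary~\ref{exact} shows that (1) implies (2). Assume (2) and fix
$\lambda\in\Lambda$. Let $\kappa=\sup\{\mu^+:\mu\in\Lambda,\ \mu<\lambda\}$,
which is either $0$ or characterizable. If $\kappa=\lambda$, then $\lambda$ is
sharp by Lemma~\ref{closure}. So assume $\kappa<\lambda$. Then
$\lambda\notin\Lambda^+$, so JEP holds in $\lambda$ and fails in $\lambda^+$. By
Lemma~\ref{constraints}(2), AP$(\lambda)$ fails. On the other hand AP$(\theta)$
holds for all infinite $\theta$ with $\kappa<\theta<\lambda$.

Let $\phi$ be an inductive sentence characterizing $\lambda$. Let $\mathcal C$ be
the inductive class of structures consisting of a triple $A\subseteq M_1,M_2$ of
infinite members of $\K$ with $M_1\cap M_2=A$, a model $W$ of $\phi$, and
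bijections from $A$ onto each of $M_1$, $M_2$ and $W$. All members of
$\mathcal C$ have size at most $\lambda$.

Consider the test which says that $U$ is a member of $\mathcal C$, and which
provides either an amalgam of its triple or, if $\kappa\neq0$, an injection of
$U$ into a model of a sentence characterizing $\kappa$. An amalgam of a triple is
also an amalgam of each subtriple. So $B\in\mathcal C$ passes iff its triple has
an amalgam or $|B|\le\kappa$. Thus all members of $\mathcal C$ of size less than
$\lambda$ pass, and some member of size $\lambda$ does not.

Take $\chi_0$ from Lemma~\ref{herbrand}. Let $\mathcal C'$ be the inductive class
of structures consisting of some $B\in\mathcal C$ and a possibly empty set of
\emph{flags}, each flag indexing an expansion of $B$ to a model of $\chi_0$. If
$B$ passes, we can add a flag, so the structure is not maximal. If $B$ does not
pass, then neither does any extension of $B$ in $\mathcal C$. These extensions
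admit no flags and all have size $\lambda$. One of them is maximal, since there
is no strictly increasing chain of length $\lambda^+$. Hence
$\MM(\mathcal C')=\{\lambda\}$.
\end{proof}

\begin{question}
Is every characterizable cardinal sharp? The sentence of \cite{SS}, which can
characterize the largest number of branches of a Kurepa tree, seems a good test
case.
\end{question}

\subsection{Beyond Countable Sets of Cardinals}\label{classes}

We now replace $\Lambda$ by the maximal model spectrum of an arbitrary sentence.
The test can no longer mention a bound on cardinality, so we use a coloring
instead. Recall that $\lambda^+$ is \emph{not J\'onsson} if some map from the
nonempty finite subsets of $\lambda^+$ to $\lambda^+$ takes all values on the
finite subsets of every set of size $\lambda^+$. This holds if $\lambda$ is
regular (Tryba and Woodin), and also if $2^\lambda=\lambda^+$ (Erd\H{o}s, Hajnal
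and Rado); see \cite[Section 8]{Kan}.

\begin{Thm}\label{general}
Let $\Lambda$ be the class of cardinals in which an inductive sentence $\psi$ has
maximal models. Suppose that $\lambda^+$ is not J\'onsson for any
$\lambda\in\Lambda$. Then there is a pure inductive class $\K$ with arbitrarily
large models, and with $2^{\lambda^+}$ maximal models in $\lambda^+$ for each
$\lambda\in\Lambda$, such that
\[
\MM(\K)=\NJ(\K)=\Lambda^+\qquad\text{and}\qquad\NA(\K)=\Lambda\cup\Lambda^+.
\]
\end{Thm}

\begin{proof}
We modify the proof of Theorem~\ref{main}. Omit the sort $W$, let
$X\models\psi$, and use $X$ in place of $W$ in (ii). Add a map $d$ from the
nonempty finite subsets of $Y$ to $X$, given by functions on increasing tuples.
Enlarge $\pi(Z)$ by the values of $d$ on subsets of $Z\cap Y$. Omit the injection
from the test. As in Step II, a set $Z\subseteq B$ passes iff $X^B$ is not
maximal or $\pi(Z)\ne X^B$.

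Let $B\in\HH$. If $X^B$ is not maximal, then $B$ is small. Otherwise
$\lambda=|X^B|$ is in $\Lambda$, and $|B|$ is $\lambda$ or $\lambda^+$. If
$|B|=\lambda$, well-order $B$ in type $\lambda$ and let $D(b)$ be the initial
segment ending with $b$. Then $|\pi(D(b))|<\lambda$; for $\lambda=\aleph_0$ note
that $\pi$ of a finite set is finite. So $D(b)$ passes, and $B$ is anchorable.
Thus all members of $\HH$ of size outside $\Lambda\cup\Lambda^+$ are small, and
all those of size outside $\Lambda^+$ are anchorable. By Theorem~\ref{spectra}
the three spectra are contained in the stated classes.

Now fix $\lambda\in\Lambda$. Define standard models as in Step IV, with $X$
maximal of size $\nu=\lambda$. Require in addition that $d$ takes all values in
$X$ on the finite subsets of every $Z\subseteq Y$ of size $\lambda^+$. This is
possible because $\lambda^+$ is not J\'onsson. No such $Z$ passes, so small
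subsets of $Y$ have size at most $\lambda$.

The rest of Step IV applies unchanged: $Y^*$ is not small, standard models are
not anchorable, and $2^{\lambda^+}$ of them are maximal. So $\lambda^+$ is in
$\MM(\K)$ and in $\NJ(\K)$. As in Step V, a submodel of size $\lambda$ containing
$Y^*$ refutes AP$(\lambda)$, and a standard model with $O=\emptyset$ refutes
AP$(\lambda^+)$.
\end{proof}

\begin{Cor}\label{successors}
For every inductive class $\mathcal C$, the conclusion of Theorem~\ref{general}
holds for $\Lambda=\MM(\mathcal C)^+$.
\end{Cor}

\begin{proof}
The members of $\Lambda$ are regular, so it suffices to show that $\Lambda$ is a
maximal model spectrum. Consider the structures $(X,Y,<,e)$ with $X\in\mathcal C$
that satisfy (ii) with $X$ in place of $W$. If $X$ is not maximal, extend it and
put $e(y,x)=y$ for the new elements $x$. If $|Y|\le|X|$, add a last element to
$Y$. So maximal structures have size in $\Lambda$. Conversely, if $X$ is maximal
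and $Y$ is the ordinal $|X|^+$, the structure is maximal as in Step IV.
\end{proof}

Let $\mu$ be the first measurable cardinal. There are $\lom$-sentences whose
maximal model spectrum is a cofinal subset of $\mu$ \cite{BSh2,BoS}. Applying
Corollary~\ref{successors} to one of them gives the following.

\begin{Cor}\label{measurable}
There is an $\lom$-sentence with arbitrarily large models such that each of the
following occurs cofinally below $\mu$: maximal models, failure of JEP, and
failure of AP. Yet JEP and AP hold in every limit cardinal and in every cardinal
above $\mu$.
\end{Cor}

\subsection{Spectra Below $\aleph_\omega$}\label{finite}

Below $\aleph_\omega$ we can also keep amalgamation in the cardinals of the
maximal models. In fact, under one side condition, the constraints of
Lemma~\ref{constraints} turn out to be the only ones.

A \emph{$k$-cover} of a set $I$ is a map $g$ from the $k$-element subsets of $I$
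to countable subsets of $I$ such that every $(k+1)$-element set $s\subseteq I$
has an element $a\in g(s\setminus\{a\})$.

\begin{Fact}[Kuratowski \cite{Kur}, Sierpi\'nski]\label{kur}
A set $I$ has a $k$-cover iff $|I|\le\aleph_k$.
\end{Fact}

For $k\ge1$ let $\HH^k$ be the class of infinite structures with an arbitrary
binary relation and with $k$-ary functions $f_j$ for $j<\omega$, such that
\[
g(s)=\{f_j(\bar s):j<\omega,\ \bar s\text{ enumerates }s\}
\]
is a $k$-cover. Let $\HH^0$ be the class of structures with an arbitrary binary
relation in which the elements are named bijectively by the natural numbers.
These are the classes of \cite{BKL} with local finiteness dropped, which makes
the proofs short.

\begin{Lem}\label{bkl}
The class $\HH^k$ characterizes $\aleph_k$. Its maximal members are exactly those
of size $\aleph_k$, and there are $2^{\aleph_k}$ of them. It has AP in every
cardinal other than $\aleph_{k-1}$.
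\end{Lem}

\begin{proof}
The case $k=0$ is clear, so let $k\geq1$. Fact~\ref{kur} gives the first
statement, and varying the binary relation gives $2^{\aleph_k}$ members of size
$\aleph_k$.

Suppose $M\subseteq N$ are in $\HH^k$ and $z\in N\setminus M$. Then $z\notin g(s)$
for $s\subseteq M$, so $v\mapsto g(v\cup\{z\})\cap M$ is a $(k-1)$-cover of $M$.
Hence $|M|\le\aleph_{k-1}$. Conversely, a $(k-1)$-cover of $M$ tells us how to
define the $f_j$ on tuples involving one new element. So the maximal members are
as stated, and AP$(\aleph_k)$ is trivial.

Now let $M_1,M_2$ have size at most $\aleph_{k-2}$ and intersect in a common
submodel. Fix a $(k-2)$-cover $g'$ of $M_1\cup M_2$. Call a set \emph{mixed} if
it is contained in neither $M_1$ nor $M_2$. Extend the $f_j$ to $M_1\cup M_2$ so
that, for every mixed $k$-element set $u$, the set $g(u)$ contains $g'(v)$ for
all $(k-2)$-element $v\subseteq u$.

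Let $s$ be a mixed $(k+1)$-element set. Choose $x\in s\setminus M_1$ and
$x'\in s\setminus M_2$, and put $t=s\setminus\{x,x'\}$. Some $a\in t$ lies in
$g'(t\setminus\{a\})$. Since $s\setminus\{a\}$ is mixed,
$a\in g(s\setminus\{a\})$. So $g$ is a $k$-cover, and $M_1\cup M_2$ is an
amalgam.
\end{proof}

\begin{Thm}\label{classification}
Let $S,F,G\subseteq\omega$, and suppose that
\begin{equation}\tag{$*$}
n+1\in S\ \text{ implies }\ n\in G.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item There is an inductive class with arbitrarily large models such that for all
$n<\omega$: it has $2^{\aleph_n}$ maximal models in $\aleph_n$ if $n\in S$ and
none otherwise; JEP$(\aleph_n)$ fails iff $n\in F$; and AP$(\aleph_n)$ fails iff
$n\in G$.
\item $S\subseteq F$; if $n\in F\setminus S$, then $n+1\in F$; and if $n+1\in F$,
then $n\in F\cup G$.
\end{enumerate}
\end{Thm}

\begin{proof}
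Lemma~\ref{constraints} shows that (1) implies (2). Assume (2).

For $j\ge0$ there is a test, call it test $j$, whose small structures are exactly
those of size less than $\aleph_j$. For $j=0$ it says that $U$ is a singleton,
and for $j\geq1$ it injects $U$ into a member of $\HH^{j-1}$. Under test $j$ a
model is anchorable iff it has size at most $\aleph_j$: use a well-ordering of
least type in one direction, and Lemma~\ref{count} in the other. Let test $-1$ be
an inconsistent sentence, so that no model is anchorable.

Theorem~\ref{spectra} and Lemma~\ref{bkl} give the following spectra, where
$m\le n$ and any term $\aleph_{-1}$ is omitted.
\[
\begin{array}{c|c|c|c|c|c}
 & \HH & \text{test} & \MM & \NJ & \NA\\ \hline
\mathrm{I}_n & \HH^n & n & \emptyset & \emptyset & \{\aleph_n\}\\
\mathrm{II}_{m,n} & \HH^n & m-1 & \{\aleph_n\} & [\aleph_m,\aleph_n] &
  \subseteq\{\aleph_{m-1},\aleph_{n-1}\}\\
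\mathrm{III}_m & \text{infinite sets} & m-1 & \emptyset & [\aleph_m,\infty) &
  \subseteq\{\aleph_{m-1}\}
\end{array}
\]
In $\mathrm{II}_{m,n}$ there are $2^{\aleph_n}$ maximal models.

For $n\in F$ let $m(n)$ be the least $m$ with $[m,n]\subseteq F$. By (2), either
$m(n)=0$ or $m(n)-1\in G$. Apply Lemma~\ref{sum} to the classes
\begin{itemize}
\item $\mathrm{I}_n$ for $n\in G$;
\item $\mathrm{II}_{m(n),n}$ for $n\in S$; and
\item $\mathrm{III}_{m(n)}$ for those $n\in F$ that are greater than every member
of $S$.
\end{itemize}
The maximal models of the resulting class are as required. AP fails in $\aleph_n$
for $n\in G$, and nowhere else, by $(*)$ and the property of $m(n)$ just noted.

It remains to check JEP. If $n\in F$ is greater than every member of $S$, then
$[n,\omega)\subseteq F$ by (2). So JEP fails in $\aleph_n$ only for $n\in F$.
Conversely let $n\in F$. Either $n$ is covered by a class of type III, or there
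is a least $n'\in S$ with $n'\ge n$. In the second case $[n,n']\subseteq F$ by
(2), so $m(n')\le n$ and $\mathrm{II}_{m(n'),n'}$ fails JEP$(\aleph_n)$.
\end{proof}

Condition $(*)$ holds for the examples of \cite{BKS}, where AP fails everywhere.
It is not automatic: under CH the class of infinite sets of reals, coded by unary
predicates, has AP$(\aleph_0)$ and a maximal model in $\aleph_1$. We do not know
which patterns violating $(*)$ occur.

\begin{Cor}\label{alephn}
For every $\Lambda\subseteq\{\aleph_n:n<\omega\}$ there is a pure inductive class
$\K$ with arbitrarily large models, and with $2^{\lambda^+}$ maximal models in
$\lambda^+$ for each $\lambda\in\Lambda$, such that
\[
\MM(\K)=\NJ(\K)=\Lambda^+\qquad\text{and}\qquad\NA(\K)=\Lambda.
\]
\end{Cor}

\begin{proof}
Use the construction of Theorem~\ref{classification} with
$G=\{n:\aleph_n\in\Lambda\}$ and $S=F=\{n+1:n\in G\}$. No class of type III is
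used, so none of the three spectra contains a cardinal $\ge\aleph_\omega$.
\end{proof}

\begin{question}
Does Corollary~\ref{alephn} hold for $\Lambda=\{\aleph_\omega\}$, or for every
countable set of sharp characterizable cardinals?
\end{question}

\begin{question}
Can the class in Corollary~\ref{exact} be the class of models of a complete
sentence?
\end{question}

\end{document}
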